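# String Inference from Substring Counts and LCP Histograms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The subword complexity of a string gives the number of its distinct substrings of each length. It carries the same information as the histogram of the longest-common-prefix (LCP) array. Which sequences arise in this way is an old question. It has also been asked for infinite words and for Hilbert functions of graded algebras, where general answers are known only up to asymptotic equivalence.

We prove two main results. (1) Given integers $h_1,\dots,h_n$ in binary, it is NEXP-complete to decide whether some string has exactly $h_k$ distinct substrings of length $k$ for all $k\le n$. The same holds for infinite strings, factorial languages, and Hilbert functions of graded associative algebras. (2) It is NEXP-complete to decide whether a histogram is that of the LCP array of a string, of a cyclic string, or of a multiset of cyclic strings. Both results hold for two letters. Consequently, without any complexity assumption, none of these families of finite sequences has an efficiently verifiable characterization, and Macaulay's theorem has no efficient noncommutative counterpart.

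**Keywords:** LCP array, string inference, subword complexity, factorial language, Hilbert function, NEXP-completeness

## 1 Introduction

For a string $X$, let $p_X(k)$ be the number of distinct substrings of length $k$. These numbers can be read from the LCP array, which lists the lengths of the longest common prefixes of neighboring suffixes in sorted order. Cutting the sorted list at every entry smaller than $k$ groups the suffixes by their first $k$ symbols. Hence

$$p_X(k)=2-k+\#\{j:\mathrm{LCP}_X[j]<k\},\qquad p_W(k)=1+\#\{j:\mathrm{LCP}_W[j]<k\}. \tag{1}$$

The first formula is for an ordinary string and $1\le k\le |X|$. The second is for a cyclic string or a multiset $W$ of cyclic strings, whose suffixes are read periodically forever. For example, the cyclic string $0011$ has LCP array $(1,0,1)$ and substring counts $2,4,4,\dots$.

Kärkkäinen, Piątkowski and Puglisi [11] studied the inference of a string from its LCP array. They showed that the problem is NP-complete for a single string, and solvable in linear time for multisets of binary cyclic strings. Here we discard the order of the entries and ask which *values* an LCP array can hold. By (1), this is the inverse problem for subword complexity.

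We consider two problems. In both, the input numbers are written in binary.

- *String Inference from Substring Counts* (SISC): given $h_1,\dots,h_n$, is there an object with exactly $h_k$ distinct substrings of length $k$ for all $k\le n$? The three variants ask for a finite string, an infinite string, or a *factorial language*, that is, a set of strings closed under taking substrings.
- *String Inference from LCP Histogram* (SILH): given $\lambda_0,\dots,\lambda_r$, is there an object whose whole LCP array consists of $\lambda_k$ copies of each $k\le r$, in some order? The three variants ask for a string, a cyclic string, or a multiset of cyclic strings.

**Our Contribution.** All six variants are NEXP-complete under polynomial-time many-one reductions, already for the binary alphabet (Theorems 2 and 3). They therefore lie outside both NP and coNP.

The result for factorial languages has an algebraic form. By Macaulay's theorem [12], Hilbert functions of commutative graded algebras generated in degree one are characterized by inequalities between consecutive terms, which can be checked in polynomial time. For associative algebras with two generators, the corresponding problem is NEXP-complete (Corollary 1).

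The main difficulty is that an instance says nothing about *which* strings occur. We prove a rigidity result: suitable counts force any solution, after a normalization, to consist of strings in which $11$ occurs only as an isolated marker. The counts then prescribe the number of marker patterns of each length, and this suffices to encode an exponential-size clique problem.

Our instances describe exponentially long strings. If the histogram is given in unary, SILH is in NP, and we do not determine whether it is NP-hard.

**Related Work.** Subword complexity goes back to Morse and Hedlund [14]. The inverse problem is discussed in [5] for infinite words and in [3,17] for finite ones. Counting functions of factorial languages are exactly the Hilbert functions of graded algebras generated in degree one [2]. Gerhold and Skeide [6] observe that they are also the dimension sequences of subproduct systems, and that a sequence is realizable if all its finite initial segments are. Up to asymptotic equivalence, the possible growth functions were characterized by Bell and Zelmanov [4], and the complexity functions of infinite words by Greenfeld, Moreira and Zelmanov [9]. We know of no earlier hardness result for SISC or SILH.

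The closest result in spirit is the NEXP-completeness of reconstructing a graph from homomorphism counts, due to Gervens, Grohe, Härtel and da Silva Fonseca [7]. Their reduction also starts from succinct clique, but their input specifies the patterns being counted. We borrow standard monomials of set systems from [1], the passage from cliques to bicliques from [10], and the swap lemma from [11].

## 2 Basic notions

For a language $L$, let $L_k$ be the set of its strings of length $k$. A binary language is *monotone* if it is closed under changing a $1$ into a $0$. The following lemma applies the standard monomial construction [1] to all lengths at once.

**Lemma 1.** *For every factorial $L\subseteq\{0,1\}^*$ there is a monotone factorial $L'$ with $|L'_k|=|L_k|$ for all $k$.*

*Proof.* View $L_k$ as a set of points in $\mathbb Q^k$, and order monomials lexicographically. Call a monomial standard if it is not the leading monomial of a polynomial vanishing on $L_k$. The standard monomials form a basis of the functions on $L_k$. They are closed under division, and they are squarefree because $x_i^2-x_i$ vanishes on $L_k$. Let $L'_k$ be the set of their exponent vectors.

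It remains to check that $L'$ is factorial. Suppose a length-$j$ substring of $w\in\{0,1\}^k$ is not in $L'$. It is then the leading exponent of a polynomial vanishing on $L_j$. Shift the variables to the position of the substring, and multiply by the remaining variables of $x^w$. The result vanishes on $L_k$ and has leading exponent $w$, so $w\notin L'$. ∎

### 2.1 Markers, cores and flanks

Throughout, $m\ge m_0$ is an integer, where $m_0$ is a sufficiently large absolute constant. Put

$$K=m^4,\qquad M=m^5,\qquad N=3M.$$

A *marker* is an occurrence of $11$, and a string without markers is *plain*. Let $U$ be the factorial language of binary strings in which the $m$ symbols on either side of every marker, as far as they exist, are zeros.

A *core* is a string of $U$ that begins and ends with a marker. Its *span* is its length minus two. The core $11$ is *trivial*, and a core with exactly two markers is a *link*. Nontrivial cores correspond bijectively to nonempty sequences of links, glued along their end markers. Spans add under gluing.

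A *flank* is a plain string $y$ whose first $\min(m,|y|)$ symbols are zeros. The non-plain strings of $U$ are exactly the concatenations of a reversed flank, a core and a flank, and this decomposition is unique.

*Example 1.* For $m=2$, the string $100\,\mathbf{11}\,00100\,\mathbf{11}\,00\,\mathbf{11}\,0$ has flanks $001$ and $0$. Its core consists of two links, of spans 7 and 4.

Let $g_k$ be the number of plain strings of length $k$, so that $g_0=1$, $g_1=2$ and $g_k=g_{k-1}+g_{k-2}$. For $d\ge 2m+2$, there are $G(d)=g_{d-2m-2}$ links of span $d$. The number of flanks of length $k$ is $f_k=1$ for $k\le m$, and $f_k=g_{k-m}$ for $k\ge m$. Put $e_k=\sum_{i=0}^k f_if_{k-i}$.

A *core family* is a set $F$ of cores that contains $11$ and every core occurring in a member of $F$. Write $F_d$ for its members of span $d$. Let $U[F]$ consist of the plain strings and the strings of $U$ whose core is in $F$. This language is factorial, and

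$$|U[F]_{k+2}|=g_{k+2}+\sum_{d=0}^k|F_d|\,e_{k-d}. \tag{2}$$

It is also *padded*, meaning closed under adding a zero at either end.

### 2.2 Estimates

Put

$$\varphi=\frac{1+\sqrt5}{2},\quad \tau=\frac1\varphi,\quad \gamma=\frac{\varphi^2}{\sqrt5},\quad \kappa=\frac1{1-\tau}=\varphi^2,\quad \eta=\tau^m,\quad \theta=\kappa\gamma\eta,$$

and let $\hat f_k=\tau^kf_k$ and $\hat e_k=\tau^ke_k$. Asymptotic notation refers to $m\to\infty$, with absolute constants. Note that $\eta$ times any fixed power of $N$ is $o(1)$.

**Lemma 2.** *Let $0\le k\le N$.*

1. *We have $\hat f_k\ge\eta$ and $\hat f_k=\tau^k+O(\eta)$. If $k\ge m$, then $\hat f_k=\gamma\eta\,(1+O(\tau^{2(k-m)}))$.*
2. *We have $\hat e_k=O((k+1)\tau^k+\eta)$. If $k\ge4m$, then $\hat e_k=2\theta+\gamma^2\eta^2(k-2m)+O(\eta^2)$.*
3. *If $k\ge K$, there are $O(\eta^2\varphi^k)$ cores of span $k$.*

*Proof.* Part 1 follows from $g_k\ge\varphi^k$ and $\tau^kg_k=\gamma+O(\tau^{2k})$, and it implies the first bound of part 2. For the second bound, the terms of $\sum_i\hat f_i\hat f_{k-i}$ with $i\le m$ or $k-i\le m$ total $2\theta+O(\eta^2)$. Each remaining term is $\gamma^2\eta^2(1+O(\tau^{2(i-m)}+\tau^{2(k-i-m)}))$.

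For part 3, we have $|U_j|=g_j+j-1$ when $1\le j\le m+2$. A longer string of $U$ ends in $0$, $01$ or $0^m11$, so $|U_j|\le|U_{j-1}|+|U_{j-2}|+|U_{j-m-2}|$. Hence $\tau^j|U_j|=O((1+\eta)^j)=O(1)$ for $j\le N$. A core of span $k$ has the form $110^my0^m11$ with $y\in U_{k-2m-2}$. ∎

## 3 Core Family Realization

Our reduction passes through an intermediate problem, *Core Family Realization* (CFR). The input is $m$ in unary and nonnegative integers $c_1,\dots,c_M$ in binary, with $c_d=0$ for $d<K$. The question is whether some core family has $|F_d|=c_d$ for all $1\le d\le M$.

We start from Succinct Clique, which is NEXP-complete [15]: given a circuit describing a graph on $\{0,1\}^r$ and an integer $k$ in binary, decide whether the graph has a $k$-clique. We may assume $2\le k<2^r$.

As in [10], a $k$-clique exists if and only if there are $a=2^r-k$ vertices and $b=\binom k2$ edges with no incidences between them. Write a circuit for "$y$ encodes an edge, with its ends in increasing order, and $x$ is not an end of it". Introducing a variable for each gate gives a CNF formula $\psi(x,z,y)$ in which $z$ is determined by $x$ and $y$. The task becomes:

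$(*)$ Are there sets $A,B$ with $|A|=a$ and $|B|=b$ such that every $(x,y)\in A\times B$ extends to a satisfying assignment of $\psi$?

**The graph.** Each variable gives a *layer* consisting of its two literals. We add six singleton layers and order the layers as

$$\{s_0\},\ \{s_1\},\ (x\text{-layers}),\ \{s_2\},\ (z\text{-layers}),\ \{s_3\},\ (y\text{-layers}),\ \{s_4\},\ \{s_5\}.$$

Join every two vertices in different layers, except $s_0$ and $s_5$. An edge is *short* if it joins consecutive layers. A *test* is a clause of $\psi$, viewed as a set of literals, or a layer strictly between $s_1$ and $s_4$. For each test $Q$, add a *probe* vertex $p_Q$. Its neighbors are the vertices outside $Q$ in the layers from $s_1$ to $s_4$ inclusive.

Number the vertices $1,\dots,\nu$ in layer order, with the probes last. Put $C=3\nu^2+1$ and $\pi(i)=i+Ci^2+C^2i^3$. The sum $\pi(i)+\pi(j)+\pi(k)$ determines the first three power sums of $i,j,k$, and hence the multiset $\{i,j,k\}$.

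Choose $m=\max(m_0,\pi(\nu))$, and give each edge $(u,v)$ with $u<v$ the span

$$\delta(u,v)=K(\pi(v)-\pi(u))\in[K,M].$$

Distinct edges have distinct spans.

**Lemma 3.** *Let $w$ be a core with $j\ge2$ links. Suppose every nontrivial core occurring in $w$ has the span of an edge. Then there are a unique clique $v_0<\dots<v_j$ and a unique reading direction in which the links of $w$ have spans $\delta(v_0,v_1),\dots,\delta(v_{j-1},v_j)$.*

*Proof.* Say that $(u,v)$ *precedes* $(u',v')$ if $v=u'$. Two edges cannot precede each other. If $\delta(u,v)+\delta(u',v')=\delta(u'',v'')$, then $\{v,v',u''\}=\{u,u',v''\}$ as multisets. Since $u''\ne v''$, we may assume by symmetry that $v''=v'$. Then $v=u'$ and $u''=u$. Thus one of the first two edges precedes the other, and the third joins their outer ends.

This gives a direction to each pair of consecutive links. Suppose the direction changes among three consecutive links. Up to symmetry, their edges are $(u,t),(t,v),(u',t)$ with $u,u'<t<v$. The first two together have the span of $(u,v)$, so one of $(u,v)$ and $(u',t)$ precedes the other. This is impossible.

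The edges therefore form an increasing path, whose vertices are pairwise adjacent by the hypothesis. Uniqueness holds because spans determine edges. ∎

**The counts.** For every short edge, designate one link of its span. A *route* from $u$ to $v$ is a clique $u=v_0<\dots<v_j=v$ with a link of span $\delta(v_{i-1},v_i)$ for each $i$, where short edges must use their designated links.

Let $R(u,v)$ be the number of routes, with $R(v,v)=1$. It does not depend on the designation. If $(u,v)$ is an edge, every increasing path from $u$ to $v$ through neighbors of $v$ is a clique. So $R(u,v)$ can be computed by dynamic programming.

Gluing the links of a route from left to right gives its *forward* core, and gluing them from right to left gives its *backward* core. Call these cores *admissible*. By Lemma 3, the number of admissible cores of span $\delta(u,v)$ is

$$t(u,v)=\begin{cases}1&\text{if $(u,v)$ is short,}\\ 2R(u,v)-G(\delta(u,v))&\text{otherwise.}\end{cases}$$

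Set $c_{\delta(u,v)}=t(u,v)-\rho(u,v)$, where

$$\rho(s_0,v)=a\,R(s_2,v)\ \ (s_2\le v\le s_4),\qquad \rho(u,s_5)=b\,R(u,s_3)\ \ (s_1\le u\le s_3),\qquad \rho(s_1,s_4)=ab,$$

and $\rho=0$ on all other edges. Set every remaining $c_d$ to zero. These numbers are nonnegative because $a\le2^{|x|}$ and $b\le2^{|y|}$.

**Theorem 1.** *CFR is NEXP-hard.*

*Proof.* Call a route *full* if it uses only short edges. A full route is determined by its ends and an assignment to the variables between them.

Suppose $A,B$ satisfy $(*)$. Forbid the forward cores of the following full routes:

1. from $s_0$ to $s_2$, with $x\in A$;
2. from $s_3$ to $s_5$, with $y\in B$;
3. from $s_1$ to $s_4$, with $(x,y)\in A\times B$ and $\psi(x,z,y)$ true.

Let $F$ consist of $11$ and the admissible cores containing no forbidden core. This is a core family.

By Lemma 3, an admissible core containing a forbidden one is forward, and its route extends the forbidden route. Types 1 and 2 therefore remove exactly the numbers $\rho(s_0,v)$ and $\rho(u,s_5)$. A route of type 3 meets every test, so it cannot be extended to a probe. Its extensions to $s_0$ and to $s_5$ contain routes of types 1 and 2, respectively. Thus type 3 removes only $ab$ further cores, all of span $\delta(s_1,s_4)$, and $F$ has the required counts.

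Conversely, let $F$ have the required counts, and discard its cores of span above $M$. For a short edge, the unique core of that span in $F$ is a link, by Lemma 3. Designate these links. Every nontrivial core of $F$ is then admissible, and exactly $\rho(u,v)$ admissible cores of span $\delta(u,v)$ are *missing* from $F$. An admissible core containing a missing core is itself missing.

Let $\mathcal A$, $\mathcal B$ and $\mathcal Z$ be the missing cores for $(s_0,s_2)$, $(s_3,s_5)$ and $(s_1,s_4)$. Their sizes are $a$, $b$ and $ab$. The route of each core in $\mathcal Z$ meets every test $Q$, since otherwise extending it to $p_Q$ would contradict $\rho(s_1,p_Q)=0$. So the route is full and satisfies $\psi$.

Fix a route and a direction for each core in $\mathcal A$, and extend it by all routes from $s_2$ to $s_4$. By Lemma 3, this gives $aR(s_2,s_4)$ distinct missing cores. These are therefore all the missing cores for $(s_0,s_4)$. Extending a core of $\mathcal Z$ to $s_0$ produces one of them, so the part from $s_0$ to $s_2$ lies in $\mathcal A$. Symmetrically, extending it to $s_5$ yields a member of $\mathcal B$.

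The resulting map $\mathcal Z\to\mathcal A\times\mathcal B$ is injective, because the image determines the direction, $x$, $y$, and hence $z$. By cardinality it is bijective. Hence all cores in $\mathcal A\cup\mathcal B$ come from full routes and have the same direction. Their assignments form sets $A,B$ satisfying $(*)$. ∎

## 4 CFR to SISC

Given a CFR instance, extend its sequence by

$$c_0=1,\qquad c_d=0\ \ (M<d\le N-10m),\qquad c_d=G(d)\ \ (N-10m<d\le N).$$

We call the last range the *final block*. Put $n=N+2$, $h_0=1$, $h_1=2$, and

$$h_{k+2}=g_{k+2}+\sum_{d=0}^k c_d\,e_{k-d}\qquad(0\le k\le N). \tag{3}$$

This SISC instance is computable in polynomial time.

**Proposition 1.** *If the CFR instance has a solution, then $h$ is realized by a padded binary factorial language. If $h$ is realized by any factorial language, then the CFR instance has a solution.*

For the first assertion, take a solution with spans at most $M$ and add all links whose spans lie in the final block. The result is a core family $F$, and $U[F]$ realizes $h$ by (2).

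For the second assertion, let $L$ realize $h$. Since $h_1=2$, Lemma 1 lets us assume that $L$ is binary and monotone. Section 5 shows that $L\subseteq U$. Section 6 shows that every core of $L$ occurs with all possible flanks, so that (3) determines the numbers of cores.

## 5 Forcing the Markers

This section uses only the values $h_k=g_k+e_{k-2}$ for $2\le k\le K$. By Lemma 2 they are $O(\varphi^k)$, and

$$h_k=\gamma\varphi^k(1+O(\varepsilon))\quad\text{for } m\le k\le K,\quad\text{where }\varepsilon=m\eta. \tag{4}$$

Put $\ell=m+2$. The *mass* of a set of strings of length $k$ is its size times $\tau^k$.

**Lemma 4.** *Only $O(m)$ strings of $L_{\ell+1}$ begin or end with $11$.*

*Proof.* Choose $u,v\in L_\ell$ independently and uniformly, and let $E$ be the event $uv\notin L$. Since $1/\gamma=\tau+\tau^3=1-\tau^4$, (4) gives

$$\Pr(E)=1-h_{2\ell}/h_\ell^2=\tau^4+O(\varepsilon).$$

Let $x_i$ be the probability that exactly $i$ of $u0,u1$ lie in $L$. Then $x_1+2x_2=h_{\ell+1}/h_\ell$, so $2x_0+x_1=\tau^2+O(\varepsilon)$. The probability $q$ that $v$ begins with $1$ is at least $1-h_{\ell-1}/h_\ell=\tau^2+O(\varepsilon)$.

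By monotonicity, a unique extension of $u$ must be $u0$. So $E$ contains the event $E'$ that either $u$ has no extension, or $u$ has exactly one extension and $v$ begins with $1$. We get

$$\tau^4+O(\varepsilon)\ \ge\ \Pr(E')=x_0+x_1q\ \ge\ \tau^4+(1-2\tau^2)x_0-O(\varepsilon).$$

As $1-2\tau^2>0$, it follows that $x_0=O(\varepsilon)$, that $x_1$ and $q$ both equal $\tau^2+O(\varepsilon)$, and that $\Pr(E\setminus E')=O(\varepsilon)$. In particular, $\Pr(E\text{ and }v\text{ begins with }0)=O(\varepsilon)$. The mirror argument gives

$$\Pr(u\text{ ends with }1)=\tau^2+O(\varepsilon),\qquad \Pr(E\text{ and }u\text{ ends with }0)=O(\varepsilon).$$

The last probability is at least $q$ times the probability that $u$ ends with $0$ and has exactly one extension. That probability is therefore $O(\varepsilon)$. Hence $u$ ends with $1$ and has exactly one extension with probability $\tau^2+O(\varepsilon)$.

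This leaves probability $O(\varepsilon)$ for the event that $u$ ends with $1$ and $u1\in L$. So $O(\varepsilon h_\ell)=O(m)$ strings of $L_{\ell+1}$ end with $11$. The other end is symmetric. ∎

**Lemma 5.** *Every plain string of length $\ell$ is in $L$.*

*Proof.* First bound the non-plain strings of $L_K$ by the position of a marker. If the marker has at least $\ell-1$ symbols on each side, Lemma 4 leaves $O(m^2)$ choices for the $2\ell$ symbols centered on it. There are $O(\varphi^{K-2\ell})$ choices for the rest, giving mass $O(m^2\eta^2)$. For each of the other $O(m)$ positions, applying Lemma 4 on one side gives mass $O(m\eta)$. The total mass is $O(Km^2\eta^2+m^2\eta)=O(m^2\eta)$.

Now suppose a plain string $z$ of length $\ell$ is not in $L$. Take a uniformly random plain string of length $K$, and fix $\lfloor K/(\ell+2)\rfloor$ disjoint blocks of length $\ell+2$. Conditioned on all symbols outside a block, that block equals $0z0$ with probability at least $1/g_{\ell+2}=\Theta(\eta)$. The string therefore avoids $z$ with probability at most

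$$(1-1/g_{\ell+2})^{\lfloor K/(\ell+2)\rfloor}=1-\Omega(m^3\eta).$$

Thus $\tau^Kh_K\le\tau^Kg_K-\Omega(m^3\eta)+O(m^2\eta)$, contradicting $h_K\ge g_K$. ∎

**Lemma 6.** *$L\subseteq U$.*

*Proof.* We first show that $0^m110^m\in L$. Suppose not. By monotonicity, every marker of a string in $L$ then lies within its first $\ell$ or its last $\ell$ symbols.

For $2\ell\le k\le K$, let $A_k$ count the strings of $L_k$ whose last $\ell$ symbols are plain. Let $B_k$ count those whose first $\ell$ symbols are plain and whose last $\ell$ are not. Put $X_k=A_k+B_k$. Deleting a final $0$ or $01$ from strings of the first kind, and an initial $0$ or $10$ from strings of the second kind, gives

$$X_k\le X_{k-1}+X_{k-2}\qquad(k\ge2\ell+2).$$

Since $\tau+\tau^2=1$, the quantity $\Phi_k(X)=\tau^kX_k+\tau^{k+1}X_{k-1}$ is nonincreasing in this range.

By Lemma 5, $L_\ell$ has exactly $e_m=\ell-1$ non-plain strings. Hence $0\le h_k-X_k\le\ell^2h_{k-2\ell}=O(m^2\eta^2\varphi^k)$, and so

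$$\Phi_K(h)\le\Phi_{5m}(h)+O(m^2\eta^2).$$

On the other hand, $\Phi_k(h)=\Phi_k(g)+\tau^2\hat e_{k-2}+\tau^4\hat e_{k-3}$, and $\Phi_k(g)$ is constant. Lemma 2 gives $\Phi_K(h)-\Phi_{5m}(h)=\Omega(m^4\eta^2)$, a contradiction.

So $0^m110^m\in L$. Together with Lemma 5, this gives $U_k\subseteq L_k$ for $1\le k\le\ell$. Both sets have size $g_k+k-1$, so they are equal. Finally, every string outside $U$ has a substring of length at most $\ell$ outside $U$. ∎

## 6 Forcing the Flanks

Let $F$ be the set of cores in $L$. It is a core family, and $L\subseteq U[F]$ by Lemma 6. A *defect* is a string of $U[F]\setminus L$ of length at most $n$.

A language could try to compensate for defects by using more cores than prescribed. The next proof shows that the extensions of these extra cores eventually fall short of the loss. In the final block, too few further cores are available to make up the difference.

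**Lemma 7.** *There are no defects, and $|F_d|=c_d$ for all $d\le N$.*

*Proof.* There are no defects of length below two. For $0\le k\le N$, let $a_k$ be $\tau^k$ times the number of defects of length $k+2$, and put $a_{-1}=a_{-2}=0$. Put $\Delta_d=\tau^d(|F_d|-c_d)$. By (2) and (3),

$$a_k=\sum_{d=0}^k\Delta_d\,\hat e_{k-d}. \tag{5}$$

Appending a flank to a defect gives a defect, provided the length stays at most $n$. Thus $a_N\ge a_k\hat f_{N-k}$, and

$$0\le a_k\le a_N/\eta. \tag{6}$$

It suffices to prove $a_N=0$. Then all $a_k$ vanish by (6), and all $\Delta_d$ vanish by (5). We compare $a_N$ in two ways with

$$S=\sum_{k\le N-5m}a_k.$$

*Step 1: an upper bound on $S$.* Call a defect *deep* if it is plain or has a flank of length at least $m$. A deep defect can be extended on at least one side by a zero and then an arbitrary plain string. This gives at least $g_{j-1}\ge\varphi^{j-1}$ extensions by $j\ge1$ symbols. Treating the two sides separately, the deep defects contribute at most $2\varphi a_N$ to each $a_k$. Their contribution to $S$ is therefore $O(Na_N)$.

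The other defects are *shallow*. They have the form $0^\alpha w0^\beta$, where $w\in F$, $\alpha,\beta<m$ and $(\alpha,\beta)\ne(0,0)$. Consider a core $w$ of span $d$ with a shallow defect counted in $S$. Let $\alpha_w$ and $\beta_w$ be the smallest $\alpha$ and the smallest $\beta$ among these defects, and put

$$\mu_w=\tau^d(\tau^{\alpha_w}+\tau^{\beta_w}).$$

If $\alpha_w=\beta_w=0$, the contribution of these defects to $S$ is at most

$$\tau^d(\kappa^2-1)=\frac{1-\tau^4}{2}\,\kappa^2\mu_w.$$

Otherwise it is at most

$$\kappa^2\tau^{d+\alpha_w+\beta_w}=\frac{\kappa^2\mu_w}{\varphi^{\alpha_w}+\varphi^{\beta_w}}\le\frac{\kappa^2\mu_w}{1+\varphi}.$$

Both bounds are below $0.45\,\kappa^2\mu_w$.

Now take $\alpha_w\le\alpha<2m$ and any flank $y$ of length $N-d-\alpha$, which exceeds $3m$. The string $0^\alpha wy$ contains a shallow defect, so it is a defect of length $n$. By Lemma 2, these strings contribute

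$$\tau^d\sum_{\alpha=\alpha_w}^{2m-1}\tau^\alpha\hat f_{N-d-\alpha}=(1+o(1))\,\theta\,\tau^{d+\alpha_w}$$

to $a_N$. The mirror construction contributes $(1+o(1))\theta\tau^{d+\beta_w}$. The two sets of strings are disjoint because their left flanks have different lengths, and different cores give different strings. Hence $a_N\ge(1-o(1))\theta\sum_w\mu_w$. As $N\theta=o(1)$, we obtain

$$\theta\kappa^{-2}S\le(0.45+o(1))\,a_N. \tag{7}$$

*Step 2: inverting (5).* Work with power series modulo $t^{N+1}$, normed by the sum of the absolute values of the coefficients. This norm is submultiplicative. By Lemma 2, $(1-\tau t)\hat f(t)$ is within $O(N\eta)$ of $1$. By the geometric series, so is its inverse. Since $\hat e=\hat f^{\,2}$, the series $1/\hat e(t)$ is within $O(N\eta)$ of $(1-\tau t)^2$. With (5) and (6), this gives

$$\Delta_d=a_d-2\tau a_{d-1}+\tau^2a_{d-2}+O(Na_N),\qquad |\Delta_d|=O(a_N/\eta). \tag{8}$$

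*Step 3: the final block.* Let $d>N-10m$. There are only $G(d)=c_d$ links of span $d$. Every other core in $F_d$ splits at an inner marker into two cores of $F$, with spans $1\le i\le j$ and $i+j=d$.

If $i<K$, then $c_i=0$ and $j\ge K$. If $i\ge K$, then $M<d/2\le j\le N-10m$, so $c_j=0$. In both cases, one of $\tau^i|F_i|$ and $\tau^j|F_j|$ is $O(a_N/\eta)$ by (8), and the other is $O(\eta^2)$ by Lemma 2. Summing over the splits gives the one-sided bound

$$\Delta_d\le O(N\eta\,a_N)\qquad(N-10m<d\le N). \tag{9}$$

*Step 4: an upper bound on $a_N$.* By averaging, there is a $J$ with $N-10m<J\le N-5m$ and $a_J\le S/(5m)$. Summing (8) and using $1-2\tau<0$, we get

$$\begin{aligned}\sum_{d\le J}\Delta_d&=(1-\tau)^2\sum_{k\le J-2}a_k+(1-2\tau)a_{J-1}+a_J+O(N^2a_N)\\&\le(\kappa^{-2}+o(1))S+O(N^2a_N).\end{aligned}$$

Apply (5) with $k=N$. For $d\le J$, use $\hat e_{N-d}=2\theta+O(N\eta^2)$ and (8). For $d>J$, use (9) and $0\le\hat e_{N-d}=O(1)$. This gives

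$$a_N\le2\theta\sum_{d\le J}\Delta_d+O(N^2\eta\,a_N)\le(2+o(1))\,\theta\kappa^{-2}S+o(1)\,a_N.$$

By (7), $a_N\le(0.9+o(1))a_N$. Hence $a_N=0$. ∎

The family $F$ solves the CFR instance, which proves Proposition 1.

## 7 SISC is NEXP-Complete

**Theorem 2.** *SISC is NEXP-complete for finite strings, for infinite strings and for factorial languages, even when $h_1=2$.*

*Proof.* Combine Theorem 1 with Proposition 1. On a no-instance, no factorial language realizes $h$, and hence no string does. On a yes-instance, a padded factorial language $T$ realizes $h$. Concatenate the strings $w0^n$ over all $w\in T_n$. The substrings of length at most $n$ of the result, and of its infinite repetition, are exactly the strings of $T$ of those lengths.

For membership in NEXP, a language is certified by guessing $L_1,\dots,L_n$. A string of length at least $n$ is a walk through its $h_n$ distinct substrings of length $n$. Remove the closed subwalks between consecutive first visits, and stop at the last first visit. This leaves a witness of length at most $h_n^2+n$. For an infinite string, continue from there until a vertex repeats, and repeat the resulting cycle forever. All these witnesses have exponential size. ∎

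**Corollary 1.** *Fix a field $\Bbbk$. It is NEXP-complete to decide whether some graded associative algebra $A=\Bbbk\oplus A_1\oplus\dots\oplus A_n$, generated by $A_1$, has $\dim A_k=h_k$ for all $k$. This holds even for two generators.*

*Proof.* The problem is SISC for factorial languages [2]. Indeed, a factorial language is a basis of the algebra in which all other strings are set to zero. Conversely, take a basis of $A_1$ as the alphabet. The strings whose products are not linear combinations of lexicographically smaller products of the same length form a factorial language, and their products are a basis of $A$. ∎

**Corollary 2.** *The problems in Theorem 2 and Corollary 1 lie in neither NP nor coNP.*

*Proof.* The nondeterministic time hierarchy theorem [16] gives $\mathrm{NP}\ne\mathrm{NEXP}$. If $\mathrm{NEXP}\subseteq\mathrm{coNP}$, then NEXP equals EXP and is closed under complement, so again $\mathrm{NEXP}\subseteq\mathrm{NP}$. ∎

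## 8 SILH is NEXP-Complete

An SISC instance fixes only the multiplicities of the small LCP values. To prescribe the whole histogram, we need a witness whose remaining LCP values do not depend on the solution.

Let $T$ be a padded binary factorial language realizing $h_1,\dots,h_n$, with $h_1=2$. For a *bit* $b$ and a *slot* $s\in\{0,1\}^n$, define the block

$$B(b,s)=1\;0^{n}\;b\;0^{2n}\;1\;0^{4n}\;s\;0^{5n}.$$

It has length $P=13n+3$, and we call its two fixed ones *anchors*. Let $D$ be the cyclic string obtained from a binary de Bruijn cycle of order $n$ by replacing each $b$ with $B(b,0^n)$. For each $u\in T_n\setminus\{0^n\}$, form the cyclic string

$$C_u=B(u_n,0^n)\,B(u_{n-1},0^n)\cdots B(u_2,0^n)\,B(u_1,u).$$

Reading away from its nonzero slot, one meets the bits $u_1,u_2,\dots$ on the left and $u_n,u_{n-1},\dots$ on the right. Let $W$ consist of $D$ and all the $C_u$, and put $k_0=nP$.

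**Lemma 8.** *We have $p_W(k)=h_k$ for $k\le n$. The values $p_W(k)$ for $k\le k_0$ can be computed from $h$ alone in polynomial time. All LCP values of $W$ are below $k_0$.*

*Proof.* A substring of length at most $n$ either has at most one $1$, or has all its ones in one slot. Since $T$ is padded, the first claim follows.

A *long gap* is a run of at least $n$ zeros with a $1$ on each side. The possible lengths are $n$, $2n$, $3n+1$, $10n$, and those in $[4n,5n)$ and $[5n,6n)$. In each case the length identifies an adjacent anchor. A substring with a long gap therefore determines its starting position modulo $P$. We count the substrings of length $k$ in three disjoint classes.

*No long gap.* The string $0^k$ occurs exactly when $k\le10n$. The others have the form $0^\alpha v0^\beta$, where $v\in T$ has length at most $n$ and begins and ends with $1$. Such a string occurs exactly when one of the following holds:

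- $\alpha\le4n+i$ and $\beta\le6n-|v|-i$ for some $0\le i\le n-|v|$;
- $v=1$, $\min(\alpha,\beta)\le3n+1$ and $\max(\alpha,\beta)\le10n$.

There is one $v$ of length 1. By padding and inclusion–exclusion, there are $h_j-2h_{j-1}+h_{j-2}$ of each length $j\ge2$.

*A long gap, but no $1$ in a slot.* Such a substring of $C_u$ covers at most $n$ bits, so it also occurs in $D$. Fix the starting position modulo $P$, and let $j$ be the number of bits covered. If $j\ge2$, the count is $2^{\min(j,n)}$. If $j\le1$, there are at most two candidates, which can be tested directly for a long gap.

*A long gap and a $1$ in a slot.* Such a substring occurs only in the strings $C_u$, covers an anchor, and determines its starting position modulo $nP$. Fix a starting position whose window covers an anchor and meets the nonzero slot. Let $I$ be the set of indices of the covered positions of that slot. Let $J$ consist of $I$ and the indices of the covered bits.

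By the order of the bits, either $I$ and $J$ are both prefixes of $[1..n]$, or both are suffixes, or $J=[1..n]$ and $J\setminus I$ is a possibly empty interval. The substrings correspond bijectively to the restrictions $u|_J$ that are nonzero on $I$. By padding, their number is $h_{|J|}-h_{|J|-|I|}$.

This proves the second claim. For $k=k_0$ the counts add up to $P2^n+nP(h_n-1)$, the total length of $W$. So any two suffixes differ within $k_0$ symbols. ∎

Next we join the strings of $W$. The Burrows–Wheeler transform (BWT) of a multiset of cyclic strings lists the symbols preceding the suffixes, in the sorted order of the suffixes. Every string is the BWT of a unique multiset of primitive cyclic strings, which are spelled by the cycles of its stable sorting permutation [8,13]. We need the following special case of the swap lemma of Kärkkäinen, Piątkowski and Puglisi.

**Lemma 9 ([11, Section 3]).** *In a multiset of binary cyclic strings, suppose two adjacent suffixes have a finite LCP value larger than the neighboring LCP entries, and their BWT symbols are $0,1$. Then exchanging these two symbols preserves the LCP array.*

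**Lemma 10.** *Some single cyclic string $Y$ has the same LCP array as $W$.*

*Proof.* The strings of $W$ are primitive by Lemma 8. Let $x_u$ be the part of $C_u$ strictly between the last $1$ of the nonzero slot and the first $1$ of its next copy. It contains a long gap and the bits $u_n,\dots,u_1$, separated by zero slots. Hence it occurs exactly twice in $W$: as $0x_u0$ in $D$, and as $1x_u1$ in $C_u$.

The two corresponding suffixes satisfy the hypothesis of Lemma 9. The pairs for different $u$ are disjoint, since $x_u$ does not occur in $C_{u'}$ for $u'\ne u$ and so is not a prefix of $x_{u'}$.

Perform all the exchanges in turn. Each preserves the LCP array and composes the sorting permutation with a transposition. This transposition joins the cycle of $C_u$ to the cycle containing $D$. At the end, one cycle remains. ∎

Finally, cut $Y$ at any point and append its first $k_0-1$ symbols, obtaining an ordinary string $X$. Then $p_X(k)=p_W(k)$ for $k\le k_0$, and no substring of length $k_0$ repeats in $X$. By (1), the complete histograms are

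$$\lambda_k=p_W(k+1)-p_W(k)\qquad(0\le k<k_0)$$

for $Y$ and $W$, and $(\lambda_0,\lambda_1+1,\dots,\lambda_{k_0-1}+1)$ for $X$.

**Theorem 3.** *SILH is NEXP-complete for strings, for cyclic strings and for multisets of cyclic strings, even over the binary alphabet.*

*Proof.* The histogram determines the total length of a solution, so a solution can be guessed and checked in exponential time.

For hardness, take the instance $h$ of Section 4. Put $p(k)=h_k$ for $0\le k\le n$, compute $p(k)$ for $n<k\le k_0$ by the formulas of Lemma 8, and output the corresponding histogram. If an entry is negative, output a fixed no-instance instead.

If the CFR instance has a solution, then $X$ or $Y$ realizes the histogram, by Proposition 1 and Lemmas 8 and 10. Conversely, the substrings of any object with this histogram form a factorial language, which realizes $h$ by (1). By Proposition 1, the CFR instance then has a solution. ∎
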